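\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\clott}{\ensuremath{\mathrm{CloTT}}}
\newcommand{\clotte}{\ensuremath{\mathrm{CloTT}^{\mathrm e}}}
\newcommand{\clottp}{\ensuremath{\mathrm{CloTT}^{+}}}
\newcommand{\sym}[1]{\mathsf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GR}{\sym{GR}}
\newcommand{\later}{{\triangleright}}
\newcommand{\lat}[2]{\later(#1{:}#2).}
\newcommand{\tabs}[2]{\lambda(#1{:}#2).}
\newcommand{\dia}{{\diamond}}
\newcommand{\clock}{\sym{clock}}
\newcommand{\nxt}{\sym{next}}
\newcommand{\dfix}{\sym{dfix}}
\newcommand{\fix}{\sym{fix}}
\newcommand{\refl}{\sym{refl}}
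\newcommand{\fst}{\sym{fst}}
\newcommand{\snd}{\sym{snd}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\type}{\ \mathrm{type}}
\newcommand{\id}{\sym{id}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\er}[1]{\lvert #1\rvert}
\newcommand{\per}[1]{\lVert #1\rVert}

\begin{document}

\title[The Tick Constant without Annotations]{The Tick Constant without Annotations\\
Semantics for the Original Syntax of Clocked Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clocked Type Theory (\clott) eliminates its delay modality by application to a tick constant. The typing rule for this substitutes one clock for another in the term, and the substitution can in general be undone in several ways. The soundness theorem of Mannaa, M{\o}gelberg and Veltri therefore concerns an elaborated syntax recording a choice, and they leave open whether the choice matters.

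We show that it does. In their presheaf model the denotation depends on the choice as soon as the theory has either clock-indexed universes or extensional identity types. It is independent of the choice if the theory has neither, and always for closed terms of natural number type. Moreover, the original rule proves a statement that is false in that model, and it is inconsistent with effective quotients.

We then prove a soundness theorem for the original syntax, using a realisability model in the same presheaf category. It needs no annotations, and it covers the whole theory, including equality reflection, universes and clock irrelevance.
\end{abstract}

\maketitle

\section*{Introduction}

Guarded recursion~\cite{Nak00} equips type theory with a modality $\later$ and a fixed point operator of type $(\later A\to A)\to A$. When the modality is indexed by clocks, and clocks can be quantified, coinductive types become definable and productivity becomes a matter of typing~\cite{AM13}. Clocked Type Theory (\clott), due to Bahr, Grathwohl and M{\o}gelberg~\cite{BGM17}, is a dependent type theory of this kind. It treats a delayed value as a function of a tick, and runs the value by applying it to a tick constant~$\dia$:
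\begin{equation}\label{eq:dia}
\inferrule{\Gamma,\kappa:\clock\vdash t:\lat\alpha\kappa A \\ \Gamma\vdash\kappa':\clock}
{\Gamma\vdash (t[\kappa'/\kappa])\,[\dia] : A[\kappa'/\kappa][\dia/\alpha]}
\end{equation}
The freshness of $\kappa$ makes the rule safe. Replacing $\kappa$ by $\kappa'$ makes it stable under substitution.

The conclusion of (\ref{eq:dia}) does not say which occurrences of $\kappa'$ came from $\kappa$. This is a problem for denotational semantics, where the meaning of the conclusion is computed from that of $t$. Mannaa, M{\o}gelberg and Veltri~\cite{MMV20} model extensional \clott\ with universes in a presheaf category $\GR$, but their soundness theorem is for an elaborated syntax in which $t$ is kept as part of the term. In their conclusion they raise the question of whether the choice of $t$ affects the denotation, and expect that in most cases it does not. If it never did, their theorem could be expected to extend to the original rule.

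This paper answers the question and supplies the missing soundness theorem. The answer is that the choice matters. We give one counterexample using universes and no identity types, and one using identity types and no universes. The second yields a closed type, not mentioning $\dia$, which is inhabited using the original rule but has no element in the presheaf model. So no way of making the choices renders that model sound for (\ref{eq:dia}). The same idea shows that the extensional theory with rule (\ref{eq:dia}) becomes inconsistent when sums and effective quotients are added.

The expectation of~\cite{MMV20} is nevertheless correct in two precise senses. The choice is immaterial when both universes and identity types are absent, so the counterexamples cover all cases of failure among these fragments. And in the full theory the choice can never be observed by a closed term of type $\N$.

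Our main result, Theorem~\ref{thm:soundness}, is soundness for the full theory of~\cite{MMV20} in its original syntax. The model necessarily differs from theirs. It is still built from presheaves in $\GR$, but its types are partial equivalence relations on untyped programs, so that its function spaces contain only realised functions. The denotation of a term depends on nothing but the program obtained by erasing ticks and type annotations. In particular, the extensional theory with the original rule is consistent.

\subsection*{Overview}
Section~\ref{sec:clott} presents the original and the elaborated syntax, and Section~\ref{sec:presheaf} recalls the presheaf model. Section~\ref{sec:negative} contains the counterexamples and Section~\ref{sec:positive} the two independence results. Section~\ref{sec:real} constructs the semantic types of the realisability model. Section~\ref{sec:interp} interprets the original syntax and proves soundness. These last two sections do not depend on Sections~\ref{sec:negative} and~\ref{sec:positive}, except for one comparison of the two models. Section~\ref{sec:conclusion} concludes.

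\subsection*{Related work}
Bahr et al.~\cite{BGM17} prove strong normalisation and canonicity for a calculus with rule (\ref{eq:dia}). That calculus has a single universe and no identity types, so our counterexamples do not apply to it. A first model for the original rule, without universes, was proposed in~\cite{MM18}, but it contains an error, as explained in~\cite{MMV20}. The later cubical model of Kristensen, M{\o}gelberg and Vezzosi~\cite{KMV22} again binds $\kappa$ in the term. M{\o}gelberg~\cite{Mog25} extends the model of~\cite{MMV20} to larger ordinals in order to treat quotient inductive types. The category $\GR$ and its clock-indexed universes are due to Bizjak and M{\o}gelberg~\cite{BM20}.

The closest relative of our model is the Guarded Computational Type Theory of Sterling and Harper~\cite{SH18}. From them we take the idea of interpreting guarded types as relations on a presheaf of untyped programs containing clock names, with delay leaving no trace in programs. The inductive definition of the types follows Allen~\cite{All87}. The theory of~\cite{SH18} has neither ticks nor a tick constant, and it obtains clock irrelevance for an intersection type, which is distinct from its product over clocks. In \clott\ the product itself must satisfy clock irrelevance. We achieve this by assigning supports to types (Lemma~\ref{lem:two}), which play the part of invariance under clock introduction in~\cite{BM20}.

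\section{Clocked Type Theory}\label{sec:clott}

We use the single-context presentation of~\cite[Section~2]{MMV20}. A context is a list of term variables $x:A$, clock variables $\kappa:\clock$, and ticks $\alpha:\kappa$ on previously declared clocks. The types are
\[
A,B ::= \N \mid \Pi(x{:}A).B \mid \Sigma(x{:}A).B \mid t=_A u \mid \forall\kappa.A \mid \lat\alpha\kappa A \mid \Un_\Delta \mid \El_\Delta(t)
\]
where $\Delta$ is a list of clock variables. The first four have the usual rules of extensional type theory, including equality reflection and uniqueness of identity proofs. Function abstractions carry their domain. Variables may be used from anywhere in the context. The remaining typing rules are (\ref{eq:dia}) and those of Figure~\ref{fig:rules}. As usual, every rule tacitly has as premises the wellformedness of the contexts and types it mentions, and every equation the typing of its two sides.

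We write $\later^\kappa A$ for $\lat\alpha\kappa A$ and $\nxt^\kappa t$ for $\tabs\alpha\kappa t$ when $\alpha$ does not occur in the body. We also put $\fix^\kappa t=t\,(\dfix^\kappa t)$, and write $\bot$ for the type $0=_\N 1$.

\begin{figure}[t]
\begin{mathpar}
\inferrule{\Gamma,\kappa:\clock\vdash A\type}{\Gamma\vdash\forall\kappa.A\type}
\and
\inferrule{\Gamma,\kappa:\clock\vdash t:A}{\Gamma\vdash\Lambda\kappa.t:\forall\kappa.A}
\and
\inferrule{\Gamma\vdash t:\forall\kappa.A\\ \Gamma\vdash\kappa':\clock}{\Gamma\vdash t[\kappa']:A[\kappa'/\kappa]}
\and
\inferrule{\Gamma,\alpha:\kappa\vdash A\type}{\Gamma\vdash\lat\alpha\kappa A\type}
\and
\inferrule{\Gamma,\alpha:\kappa\vdash t:A}{\Gamma\vdash\tabs\alpha\kappa t:\lat\alpha\kappa A}
\and
\inferrule{\Gamma\vdash t:\lat\alpha\kappa A}{\Gamma,\beta:\kappa,\Gamma'\vdash t[\beta]:A[\beta/\alpha]}
\and
\inferrule{\Gamma\vdash t:\later^\kappa A\to A}{\Gamma\vdash\dfix^\kappa t:\later^\kappa A}
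\and
\inferrule{\Gamma\vdash t:\later^\kappa A\to A}{\Gamma\vdash\sym{pfix}^\kappa t:\lat\alpha\kappa\,(\dfix^\kappa t)[\alpha]=_A\fix^\kappa t}
\and
\inferrule{\Gamma\vdash t:\forall\kappa.A\\ \kappa\text{ not free in }A}{\Gamma\vdash\sym{cirr}\,t:\forall\kappa'.\forall\kappa''.\,t[\kappa']=_A t[\kappa'']}
\and
\inferrule{\Gamma\vdash t:\later^\kappa A}{\Gamma\vdash\sym{tirr}^\kappa t:\lat\alpha\kappa\lat\beta\kappa\,t[\alpha]=_A t[\beta]}
\and
\inferrule{\Delta\text{ declared in }\Gamma}{\Gamma\vdash\Un_\Delta\type}
\and
\inferrule{\Gamma\vdash t:\Un_\Delta}{\Gamma\vdash\El_\Delta(t)\type}
\and
\inferrule{\Gamma\vdash t:\Un_\Delta\\ \Delta\subseteq\Delta'}{\Gamma\vdash\sym{in}_{\Delta,\Delta'}(t):\Un_{\Delta'}}
\and
\inferrule{\Gamma,\kappa:\clock\vdash t:\Un_{\Delta,\kappa}}{\Gamma\vdash\overline\forall\kappa.t:\Un_\Delta}
\and
\inferrule{\Gamma,\alpha:\kappa\vdash t:\Un_\Delta\\ \kappa\in\Delta}{\Gamma\vdash\overline\later(\alpha{:}\kappa).t:\Un_\Delta}
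\end{mathpar}
\caption{Rules for clocks, ticks and universes. Each universe also has the usual codes $\overline\N$, $\overline\Pi$ and $\overline\Sigma$.}
\label{fig:rules}
\end{figure}

Judgemental equality $\equiv$ is a typed equivalence relation, with a conversion rule. Besides the standard equations it has $\beta$ and $\eta$ rules for clocks and ticks, and the equations
\[
(\tabs\alpha\kappa t)[\dia]\equiv t[\dia/\alpha]\qquad\qquad (\dfix^\kappa t)[\dia]\equiv\fix^\kappa t.
\]
The equations for universes say that $\Un_\Delta\equiv\Un_{\Delta'}$ when the two lists have the same members, that $\El$ sends each code to the corresponding type former, that $\El(\sym{in}(t))\equiv\El(t)$, and that the inclusions are functorial and commute with codes. Finally, each formation and typing rule has a congruence rule, obtained by turning its premises into equations. For (\ref{eq:dia}) this is
\begin{equation}\label{eq:cong}
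\inferrule{\Gamma,\kappa:\clock\vdash t\equiv s:\lat\alpha\kappa A \\ \Gamma\vdash\kappa':\clock}
{\Gamma\vdash (t[\kappa'/\kappa])[\dia]\equiv(s[\kappa'/\kappa])[\dia] : A[\kappa'/\kappa][\dia/\alpha]}
\end{equation}
From now on \clott\ refers to this calculus.

\begin{rem}
The premise of (\ref{eq:cong}) cannot be weakened to $t[\kappa'/\kappa]\equiv s[\kappa'/\kappa]$. Under a hypothesis of type $\later^{\kappa'}\bot$, reflection gives $\nxt^{\kappa'}0\equiv\nxt^{\kappa'}1$. The modified rule would then give $0\equiv1$, and $\fix^{\kappa'}$ would produce a term of type $\bot$.
\end{rem}

\subsection{The elaborated syntax}
The calculus \clotte\ of~\cite[Section~9]{MMV20} differs in two ways. Abstractions, applications, fixed points and codes are annotated with the types involved. And the term in the conclusion of (\ref{eq:dia}) is replaced by a term $(\kappa.t)[\dia,\kappa']$ in which $\kappa$ is bound. The substitution of $\dia$ for a tick and the equations are adapted accordingly. We leave the type annotations implicit.

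Every term of \clotte\ has an \emph{underlying} term of \clott, obtained by dropping the annotations and replacing $(\kappa.t)[\dia,\kappa']$ by $(t[\kappa'/\kappa])[\dia]$. We call the former an \emph{elaboration} of the latter.

\subsection{Erasure}
A \emph{program} is an untyped $\lambda$-term, taken modulo $\beta\eta$-conversion. Programs may contain the constants $\sym{Nat}$, $\sym{Pi}$, $\sym{Sg}$, $\sym{Id}$, $\sym{All}$, $\sym{Lat}$, $\sym U$, and countably many further constants $\mu,\nu,\dots$ called \emph{clock names}. The constants have no reduction rules. By the Church--Rosser theorem~\cite{Bar84}, a program $c\,a_1\cdots a_n$ headed by a constant therefore determines $c$, $n$ and the programs $a_i$.

Fix closed pure $\lambda$-terms for pairing, the projections $\fst$ and $\snd$, zero, successor, primitive recursion and a fixed point combinator $\sym Y$, satisfying the usual equations and such that the numerals $\underline n$ are distinct. The \emph{erasure} $\er{-}$ maps terms and types to programs, treating clock variables as ordinary variables. The term formers for $\N$, $\Pi$ and $\Sigma$ go to their untyped counterparts. Terms headed by $\refl$, $\sym{cirr}$, $\sym{tirr}$ or $\sym{pfix}$ go to $\lambda x.x$. The other clauses are
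\begin{gather*}
\er{\Lambda\kappa.t}=\lambda\kappa.\er t\qquad \er{t[\kappa]}=\er t\,\kappa\qquad \er{\dfix^\kappa t}=\sym Y\,\er t\\
\er{\tabs\alpha\kappa t}=\er{t[\alpha]}=\er{t[\dia]}=\er{\sym{in}_{\Delta,\Delta'}(t)}=\er{\El_\Delta(t)}=\er t\\
\er\N=\sym{Nat}\qquad \er{\Pi(x{:}A).B}=\sym{Pi}\,\er A\,(\lambda x.\er B)\qquad \er{\Sigma(x{:}A).B}=\sym{Sg}\,\er A\,(\lambda x.\er B)\\
\er{t=_Au}=\sym{Id}\,\er A\,\er t\,\er u\qquad \er{\forall\kappa.A}=\sym{All}\,(\lambda\kappa.\er A)\\
\er{\lat\alpha\kappa A}=\sym{Lat}\,\kappa\,\er A\qquad \er{\Un_{\kappa_1,\dots,\kappa_n}}=\sym U\,\kappa_1\cdots\kappa_n
\end{gather*}
and each code is erased like the corresponding type former. Erasure commutes with substitution of terms and clocks, and is unaffected by substitution for ticks. The erasure of an elaborated term is that of its underlying term.

Let \clottp\ be \clott\ extended with the rules
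\begin{equation}\label{eq:erasure}
\inferrule{\Gamma\vdash t:A\\ \Gamma\vdash u:A\\ \er t=\er u}{\Gamma\vdash t\equiv u:A}
\qquad
\inferrule{\Gamma\vdash A\type\\ \Gamma\vdash B\type\\ \er A=\er B}{\Gamma\vdash A\equiv B}
\end{equation}
We will prove soundness for this larger calculus. Apart from the equivalence, conversion and congruence rules, only four equality rules of \clott\ are not instances of (\ref{eq:erasure}). They are reflection, uniqueness of identity proofs, the $\eta$ rule for $\Sigma$, and $\Un_\Delta\equiv\Un_{\Delta'}$.

\section{The presheaf model}\label{sec:presheaf}

A \emph{time object} $w$ is a finite set of clock names together with a number $w(\mu)\in\N$ for each $\mu\in w$. A morphism $\sigma:w\to v$ is a function on names such that $v(\sigma\mu)\le w(\mu)$ for all $\mu\in w$. The category $\GR$ consists of the covariant presheaves on time objects. We write actions of morphisms by juxtaposition. The extension of $w$ by a fresh name $\nu$ with time $n$ is written $(w,\nu{:}n)$. If $w(\mu)>0$, then $w^{\mu-}$ is $w$ with the time of $\mu$ decreased by one, and $\sym{tick}:w\to w^{\mu-}$ is the identity on names. For $\sigma:w\to v$ and $\mu\in w$ we will often use the following.
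\begin{itemize}
\item[(T1)] If $v(\sigma\mu)>0$, then $\sigma$ is also a morphism $w^{\mu-}\to v^{\sigma\mu-}$.
\item[(T2)] If $w(\mu)>v(\sigma\mu)$, then $\sigma$ is also a morphism $w^{\mu-}\to v$.
\end{itemize}

A \emph{family} $A$ over a presheaf $\Gamma$ consists of sets $A(\gamma)$ for $\gamma\in\Gamma(w)$, with functorial actions $A(\gamma)\to A(\sigma\gamma)$. An \emph{element} of $A$ is a natural choice of members $t(\gamma)\in A(\gamma)$.

\begin{thm}[{\cite[Section~9]{MMV20}}]\label{thm:mmv}
There is an interpretation $\den-$ of the wellformed contexts, types and terms of \clotte\ as presheaves, families and elements in $\GR$. It commutes with substitution and identifies judgementally equal types and terms.
\end{thm}

We call this the \emph{presheaf model}, and unfold the parts of its definition that we need. Let $\gamma\in\den\Gamma(w)$, and write $\gamma\kappa\in w$ for the value of a clock variable.

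\emph{Standard types.} The family $\den\N$ is constant, $\Sigma$-types consist of pairs, and an identity type is $\{*\}$ or empty according to whether its two sides agree. A member of $\den{\Pi(x{:}A).B}(\gamma)$ is a natural function $f$ on pairs $(\sigma,a)$ with $\sigma:w\to v$ and $a\in\den A(\sigma\gamma)$. The action is $(\tau f)(\sigma,a)=f(\sigma\tau,a)$, and application evaluates at $\sigma=\id$. The type $\forall\kappa.A$ is treated in the same way, with $a$ ranging over the names in $v$.

\emph{Ticks.} A member of $\den{\Gamma,\alpha:\kappa}(v)$ is an equivalence class $[\sigma,\gamma]$, where $\sigma:w\to v$ and $\gamma\in\den\Gamma(w)$ satisfy $w(\mu)>v(\sigma\mu)$ for $\mu=\gamma\kappa$. The action is $\tau[\sigma,\gamma]=[\tau\sigma,\gamma]$, and the projection $\sym p$ to $\den\Gamma$ sends $[\sigma,\gamma]$ to $\sigma\gamma$. If $w(\mu)=0$, then $\den{\lat\alpha\kappa A}(\gamma)=\{*\}$. Otherwise put $\gamma^-=[\sym{tick},\gamma]$. Then
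\begin{align*}
\den{\lat\alpha\kappa A}(\gamma)&=\den A(\gamma^-) &
\den{\tabs\alpha\kappa t}(\gamma)&=\den t(\gamma^-)\\
\den{t[\alpha]}([\sigma,\gamma])&=\sigma(\den t(\gamma)) &
\den{\dfix^\kappa t}(\gamma)&=\den{\fix^\kappa t}(\sym{tick}\,\gamma)
\end{align*}
The action on $\den{\lat\alpha\kappa A}$ is that of $\den A$ through (T1). In the clause for $t[\alpha]$, the morphism $\sigma$ acts on $\den A(\gamma^-)$ through (T2).

\emph{The tick constant.} The projection $\sym p:\den{\Gamma,\kappa:\clock,\alpha:\kappa}\to\den{\Gamma,\kappa:\clock}$ has an inverse $d$~\cite[Section~7]{MMV20}. The value of $(\kappa.t)[\dia,\kappa']$ at $\gamma$ is that of $t[\alpha]$ at $d(\gamma,\mu)$, where $\mu=\gamma\kappa'$. Explicitly, let $\iota:w\to(w,\nu{:}w(\mu)+1)$ be the inclusion, and let $\tau:(w,\nu{:}w(\mu))\to w$ fix $w$ and send $\nu$ to $\mu$. Then
\begin{equation}\label{eq:dia:sem}
\den{(\kappa.t)[\dia,\kappa']}(\gamma)=\tau(\den t(\iota\gamma,\nu))
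\end{equation}
where $\tau$ acts on $\den A((\iota\gamma,\nu)^-)$.

\emph{Universes.} Let $i:w|_\Delta\to w$ be the inclusion of the names $\gamma\kappa$ for $\kappa\in\Delta$. A member of $\den{\Un_\Delta}(\gamma)$ is a \emph{code}: a collection $X$ of small sets $X_\tau$, indexed by the morphisms $\tau$ out of $w|_\Delta$, with functorial actions $X_\tau\to X_{\sigma\tau}$ that are bijective when $\sigma$ just adds a fresh name. The action on codes is $(\sigma X)_\tau=X_{\tau\bar\sigma}$, where $\bar\sigma:w|_\Delta\to v|_\Delta$ is the restriction of $\sigma$. If $X=\den t(\gamma)$, then
\begin{equation}\label{eq:el}
\den{\El_\Delta(t)}(\sigma\gamma)=X_{\sigma i}
\end{equation}
and the two sides have the same actions.

\section{Dependence on the elaboration}\label{sec:negative}

We look for terms $t$ and $s$ in a context $\Gamma,\kappa:\clock$ such that $t[\kappa'/\kappa]$ and $s[\kappa'/\kappa]$ are syntactically identical, but $(\kappa.t)[\dia,\kappa']$ and $(\kappa.s)[\dia,\kappa']$ have different denotations. By (\ref{eq:dia:sem}) it is enough to tell $t$ and $s$ apart at a stage where $\kappa$ has one more tick left than $\kappa'$.

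\subsection{Universes}

\begin{prop}\label{prop:univ}
In the context $\Gamma=(\kappa':\clock,\ F:\forall\kappa.\,\Un_{\kappa,\kappa'}\to\later^\kappa\N)$, the term
\[
(F[\kappa']\,(\overline\later(\alpha{:}\kappa').\overline\N))\,[\dia]:\N
\]
has two elaborations with different denotations. Neither uses identity types.
\end{prop}

\begin{proof}
In the context $\Gamma,\kappa:\clock$, both
\[
t=F[\kappa]\,(\overline\later(\alpha{:}\kappa').\overline\N)\qquad\text{and}\qquad s=F[\kappa]\,(\overline\later(\alpha{:}\kappa).\overline\N)
\]
have type $\later^\kappa\N$, and both give elaborations of the displayed term.

Let $w_0=(\mu{:}0)$ and $w_1=(\mu{:}0,\nu{:}1)$. We define $\gamma\in\den\Gamma(w_0)$ with $\gamma\kappa'=\mu$. A value for $F$ is a natural assignment of a result to each $\sigma:w_0\to v$, each $\nu'\in v$ and each code $X$ over the names $\nu'$ and $\sigma\mu$. If $v(\nu')=0$, the result must be $*$. Otherwise $\nu'\neq\sigma\mu$, so $\nu'\mapsto\nu$, $\sigma\mu\mapsto\mu$ defines a morphism $\theta$ from the restriction of $v$ to these two names into $w_1$. Let the result be $0$ if $X_\theta$ is a singleton and $1$ if not. This is natural: if $\tau:v\to v'$ satisfies $v'(\tau\nu')>0$, and $\theta'$ is the morphism associated with $v'$, then $(\tau X)_{\theta'}=X_{\theta'\bar\tau}=X_\theta$.

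Formula (\ref{eq:dia:sem}) evaluates $t$ and $s$ at $w_1$, where $\theta=\id$. By (\ref{eq:el}), the set $X_\id$ is the value of $\later^{\kappa'}\N$ in the case of $t$, which is $\{*\}$. In the case of $s$ it is the value of $\later^\kappa\N$, which is $\N$. So the two elaborations take the values $0$ and $1$ at $\gamma$.
\end{proof}

\subsection{Identity types}

One might hope to repair the model by changing its universes. The next example rules this out. Let
\begin{align*}
P&=\later^{\kappa_1}\bot\to\later^{\kappa_2}\later^{\kappa_2}\bot\\
T&=\forall\kappa_1.\forall\kappa_2.\,P\to\later^{\kappa_1}\later^{\kappa_2}\N\\
\Gamma&=(f:T,\ \kappa':\clock,\ h:\later^{\kappa'}\later^{\kappa'}\bot)
\end{align*}
and consider, in the context $\Gamma,\kappa:\clock$, the terms
\begin{align*}
t&=f[\kappa][\kappa']\,(\lambda(x{:}\later^\kappa\bot).\,\nxt^{\kappa'}\nxt^{\kappa'}\refl)\ :\ \later^\kappa\later^{\kappa'}\N\\
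s&=f[\kappa][\kappa]\,(\lambda(x{:}\later^\kappa\bot).\,\nxt^{\kappa}\nxt^{\kappa}\refl)\ :\ \later^\kappa\later^{\kappa}\N.
\end{align*}
In both, $\refl$ has type $\bot$ by reflection. If $\alpha$ and $\beta$ are the two abstracted ticks, the reflected proof is $h[\alpha][\beta]$ in $t$ and $x[\alpha]$ in $s$. The terms $t[\kappa'/\kappa]$ and $s[\kappa'/\kappa]$ are identical. Let $\Phi$ be the closed type obtained by quantifying
\[
(\forall\kappa.\ t=\nxt^\kappa\nxt^{\kappa'}0)\to(\forall\kappa.\ s=\nxt^\kappa\nxt^{\kappa}1)\to\later^{\kappa'}\bot
\]
over $\Gamma$. It mentions neither universes nor $\dia$, and with the evident annotations it is also a type of \clotte.

\begin{thm}\label{thm:id}
The terms $(\kappa.t)[\dia,\kappa']$ and $(\kappa.s)[\dia,\kappa']$ of type $\later^{\kappa'}\N$ have different denotations. Moreover, $\Phi$ has a closed inhabitant in \clott, but $\den\Phi$ has no element.
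\end{thm}

\begin{proof}
We first construct an element $\varphi$ of $\den T$. Consider a time object $v$, with values $\mu_1,\mu_2$ for $\kappa_1,\kappa_2$, at which $\den P$ is inhabited. If $\mu_1\ne\mu_2$, we can set the time of $\mu_1$ to $0$ without changing that of $\mu_2$. There $\later^{\kappa_1}\bot$ is inhabited, hence so is $\later^{\kappa_2}\later^{\kappa_2}\bot$. Therefore
\begin{equation}\label{eq:P}
\mu_1\neq\mu_2\quad\text{implies}\quad v(\mu_2)\le1.
\end{equation}
The value of $\later^{\kappa_1}\later^{\kappa_2}\N$ is $\N$ in the following two cases, and $\{*\}$ in all others:
\begin{itemize}
\item[(a)] $\mu_1\ne\mu_2$ and both have positive time;
\item[(b)] $\mu_1=\mu_2$ and this name has time at least $2$.
\end{itemize}
The actions between copies of $\N$ are identities. Let $\varphi$ return $0$ in case (a), $1$ in case (b), and $*$ otherwise. A morphism whose target is in case (a) has its source in case (a). A morphism whose target is in case (b) has its source in case (b), by (\ref{eq:P}). So $\varphi$ is natural.

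Let $w=(\mu{:}1)$, and let $\gamma\in\den\Gamma(w)$ assign $\varphi$, $\mu$ and $*$ to $f$, $\kappa'$ and $h$. For any $\sigma:w\to v$ and $\nu\in v$, the value $\den t(\sigma\gamma,\nu)$ is $0$ or $*$, because $v(\sigma\mu)\le1$ excludes case (b). The value $\den s(\sigma\gamma,\nu)$ is $1$ or $*$. Taking $v=(\mu{:}1,\nu{:}2)$ in (\ref{eq:dia:sem}) shows that the two elaborations take the values $0$ and $1$ at $\gamma$. We also see that both hypotheses of $\Phi$ are inhabited at $\gamma$. Its conclusion is empty at $\gamma$, so $\den\Phi$ has no element.

In \clott, assume the two hypotheses of $\Phi$. Reflection, rule (\ref{eq:cong}) and the $\beta$ rule for $\dia$ give
\begin{equation}\label{eq:clash}
\nxt^{\kappa'}0\equiv(t[\kappa'/\kappa])[\dia]=(s[\kappa'/\kappa])[\dia]\equiv\nxt^{\kappa'}1.
\end{equation}
Applying both ends to a tick $\alpha:\kappa'$ gives $0\equiv1$. Hence $\nxt^{\kappa'}\refl$ has type $\later^{\kappa'}\bot$.
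\end{proof}

Thus no sound interpretation of \clott\ agrees with the presheaf model on $\Phi$. By Theorem~\ref{thm:mmv}, $\Phi$ has no closed inhabitant in \clotte, so the original rule proves strictly more than the elaborated one.

\subsection{Quotients}

The element $\varphi$ was obtained by gluing two constant functions. With quotients, a similar gluing can be carried out in the syntax. Call a type a \emph{proposition} if any two of its elements are equal. By \emph{effective quotients} we mean the following. For each proposition-valued equivalence relation $R$ on a type $A$ there is a type $A/R$ and a map $\sym q:A\to A/R$. Every function on $A$ respecting $R$ factors through $\sym q$. And there are maps in both directions between $R(a,b)$ and $\sym q\,a=\sym q\,b$.

\begin{thm}\label{thm:quot}
In \clott\ extended with binary sums and effective quotients, $\bot$ is inhabited in the context $\kappa_0:\clock$.
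\end{thm}

\begin{proof}
Write $\sym{Tr}(A)$ for the quotient of $A$ by the total relation, which is a proposition. In the context $\kappa_1:\clock,\kappa_2:\clock$ put
\[
P_0=\later^{\kappa_2}\later^{\kappa_2}\bot\qquad P_1=P_0\to\later^{\kappa_1}\later^{\kappa_2}\bot\qquad b_i=\nxt^{\kappa_1}\nxt^{\kappa_2}i\quad(i=0,1).
\]
The relation $R(m,n)=\sym{Tr}((m=n)+P_0+P_1)$ is an equivalence relation on $\N$. Let $E$ be the identity type $\sym q\,0=\sym q\,1$ of $\N/R$.

Consider the map $(0=1)+P_0+P_1\to\later^{\kappa_1}\later^{\kappa_2}\N$ with value $b_0$ on the first two summands and $b_1$ on the third. Any two of its values are equal, since $b_0=b_1$ follows from $0=1$, and also from $P_0$ and $P_1$ together. So the map factors through $R(0,1)$, and effectivity gives a closed term
\[
f:\forall\kappa_1.\forall\kappa_2.\,E\to\later^{\kappa_1}\later^{\kappa_2}\N.
\]
Whenever $P_i$ is inhabited we have $\refl:E$ by reflection, and $f[\kappa_1][\kappa_2]\,\refl\equiv b_i$ because $R(0,1)$ is a proposition.

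Now assume $\kappa':\clock$ and $h:\later^{\kappa'}\later^{\kappa'}\bot$, and let $\kappa$ be fresh. The instance of $P_0$ at $(\kappa,\kappa')$ is inhabited by $h$, and that of $P_1$ at $(\kappa,\kappa)$ by the identity. Hence
\[
t=f[\kappa][\kappa']\,\refl\equiv\nxt^\kappa\nxt^{\kappa'}0\qquad\qquad s=f[\kappa][\kappa]\,\refl\equiv\nxt^\kappa\nxt^\kappa1.
\]
As in (\ref{eq:clash}) we obtain a term of type $\later^{\kappa'}\bot$. Abstracting $h$ and applying $\fix^{\kappa'}$ gives a term of this type whose only free variable is $\kappa'$. Rule (\ref{eq:dia}) turns it into a term of type $\bot$.
\end{proof}

Sums and effective quotients of families in $\GR$ are computed pointwise. The theorem shows that a model of the original rule has to do without this structure, whatever its underlying category.

\section{Independence of the elaboration}\label{sec:positive}

\subsection{Simple types}

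The \emph{simple fragment} of either calculus is obtained by omitting universes and identity types, together with the three axioms. Its types contain no terms, so conversion is trivial. Every typable term of the simple fragment of \clott\ therefore has an elaboration, which can be read off its derivation.

It is suggested in~\cite[Section~10]{MMV20} that two choices should be compared through a common generalisation, the difficulty being to type it. We show that this can be done in the simple fragment.

A \emph{colouring} of a context assigns a colour to each of its clock variables. Let $\Gamma_1$ and $\Gamma_2$ be coloured contexts. Expressions $e_1$ over $\Gamma_1$ and $e_2$ over $\Gamma_2$ \emph{match} if they become identical when free clocks are replaced by their colours. In that case $e_1\otimes e_2$ is the expression that has the clock variable $(c_1,c_2)$ wherever $e_1$ has the free clock $c_1$ and $e_2$ has $c_2$.

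The contexts match if their lists of term variable and tick entries do. The context $\Gamma_1\otimes\Gamma_2$ then consists of the products of these entries, together with all pairs $(c_1,c_2)$ of equally coloured clocks. A pair is declared just before the first non-clock entry that comes after $c_1$ in $\Gamma_1$ and after $c_2$ in $\Gamma_2$, or at the end if there is no such entry. Adjacent clock declarations may be put in any order.

\begin{lem}\label{lem:product}
Let $\Gamma_1\vdash t_1:A_1$ and $\Gamma_2\vdash t_2:A_2$ in the simple fragment of \clott. If the contexts and the terms match, then so do the types, and $\Gamma_1\otimes\Gamma_2\vdash t_1\otimes t_2:A_1\otimes A_2$.
\end{lem}

\begin{proof}
We use induction on the size of $t_1$. Both derivations end in the same rule. For variables the claim holds by the definition of $\Gamma_1\otimes\Gamma_2$. For the rules for $\N$, functions, pairs, $\dfix$ and tick abstraction, apply the induction hypothesis to the premises and then the same rule. Tick application is treated in the same way, because the part of $\Gamma_1\otimes\Gamma_2$ before a tick is the product of the parts before that tick.

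For $\Lambda\kappa$, give $\kappa$ the same new colour on both sides. This adds exactly one pair, at the end of the product context. For clock application, note that if $\forall\kappa.C_1$ matches $\forall\kappa.C_2$ and $c_1$ has the colour of $c_2$, then instantiating the product type at $(c_1,c_2)$ gives $C_1[c_1/\kappa]\otimes C_2[c_2/\kappa]$.

Finally, let $t_i=(u_i[\kappa_i/\kappa])[\dia]$ with $\Gamma_i,\kappa:\clock\vdash u_i:\later^\kappa C_i$. On side $i$, give $\kappa$ the colour of $\kappa_i$. Then $u_1$ and $u_2$ match. By induction their types match, so $\kappa_1$ and $\kappa_2$ have the same colour and $A_1$ matches $A_2$. Moreover $u_1\otimes u_2$ has type $\later^{(\kappa,\kappa)}(C_1\otimes C_2)$ in the context $\Gamma_1\otimes\Gamma_2$ extended by pairs of the forms $(\kappa,c)$ and $(c,\kappa)$, and last by $(\kappa,\kappa)$. Substitute $(\kappa_1,c)$ for each $(\kappa,c)$, and $(c,\kappa_2)$ for each $(c,\kappa)$. Then apply (\ref{eq:dia}), replacing $(\kappa,\kappa)$ by $(\kappa_1,\kappa_2)$. The conclusion is $t_1\otimes t_2:A_1\otimes A_2$.
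\end{proof}

\begin{thm}\label{thm:simple}
In the simple fragment, any two elaborations of a term in a context $\Gamma$ have the same type and the same denotation.
\end{thm}

\begin{proof}
We use induction on the size of the underlying term. Unless it is an application to $\dia$, the induction hypothesis shows that corresponding immediate subterms have the same types and denotations. The annotations are determined by these types, and the claim follows.

So consider elaborations $(\kappa.t)[\dia,\kappa']$ and $(\kappa.s)[\dia,\kappa'']$. By induction, $t[\kappa'/\kappa]$ and $s[\kappa''/\kappa]$ have the same type. Hence $\kappa'=\kappa''$, and the two elaborations have the same type.

Give the clocks of $\Gamma$ distinct colours, and give $\kappa$ the colour of $\kappa'$. Apply Lemma~\ref{lem:product} to the terms underlying $t$ and $s$. Write $c$ for the pair $(c,c)$, $\kappa_1$ for $(\kappa,\kappa')$ and $\kappa_2$ for $(\kappa',\kappa)$. Elaborating the product gives a term
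\[
\Gamma,\kappa_1:\clock,\kappa_2:\clock,\kappa:\clock\vdash u:\later^\kappa C.
\]
The terms $u[\kappa/\kappa_1,\kappa'/\kappa_2]$ and $t$ have the same underlying term, and hence by induction the same denotation. The same holds for $u[\kappa'/\kappa_1,\kappa/\kappa_2]$ and $s$.

Since $\kappa$ is last in the context of $u$, the projection $\sym p$ forgetting a tick $\alpha:\kappa$ is invertible there. So $\den{u[\alpha]}=e\circ\sym p$ for an element $e$ of $\den C$. Now $\sym p$ commutes with clock substitutions. Therefore, if $\sym p(\xi)=(\gamma,\nu)$ and $\mu=\gamma\kappa'$, then
\[
\den{t[\alpha]}(\xi)=e(\gamma,\nu,\mu,\nu)\qquad\qquad\den{s[\alpha]}(\xi)=e(\gamma,\mu,\nu,\nu).
\]
Taking $\xi=d(\gamma,\mu)$ shows that both elaborations have the value $e(\gamma,\mu,\mu,\mu)$ at $\gamma$.
\end{proof}

Together with Proposition~\ref{prop:univ} and Theorem~\ref{thm:id}, this gives the following.

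\begin{cor}
Of the four calculi obtained by keeping or omitting universes and identity types, the simple fragment is the only one in which denotations in the presheaf model are independent of the elaboration.
\end{cor}

\subsection{Closed terms}

We return to the full calculus. The aim of this subsection is to prove that the presheaf model is adequate with respect to erasure.

\begin{thm}\label{thm:adequacy}
Let $\Gamma\vdash t:\N$ in \clotte, where $\Gamma$ declares only clocks, and let $\rho$ substitute closed programs for these clocks. Then $\er t\rho=\underline n$ for some $n$, and $\den t$ is constant with value $n$. In particular, $\den t$ does not depend on the elaboration.
\end{thm}

The proof is a realisability argument. We define the realisability relation without reference to types, so that the conversion rule needs no attention. The set-theoretic encodings in the presheaf model are left implicit in~\cite{MMV20}. We fix them, by adding tags, so that numbers, pairs, functions, codes, clock names and $*$ form disjoint classes, and so that the constituents of a pair, function or code have smaller rank than the whole.

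Call a time object \emph{grounded} if it has a name with time $0$. The target of a morphism out of a grounded object is grounded. For a closed program $e$ and a set $x$, define $e\Vdash x$ by recursion on the rank of $x$:
\begin{itemize}
\item $e\Vdash n$ if $e=\underline n$;
\item $e\Vdash(a,b)$ if $\fst\,e\Vdash a$ and $\snd\,e\Vdash b$;
\item $e\Vdash f$, for a function $f$, if $e'\Vdash a$ implies $e\,e'\Vdash f(\sigma,a)$ for all $e'$ and all $(\sigma,a)$ in the domain of $f$;
\item $e\Vdash X$, for a code $X$, if $e'\Vdash x$ implies $e'\Vdash\sigma x$ for all $e'$, all $\sigma$, and all $x\in X_\tau$ where $\tau$ has grounded target;
\item $e\Vdash x$ always, if $x$ is $*$, a clock name or any other set.
\end{itemize}
Say that a family $A$ is \emph{stable} at $\gamma$ if $e\Vdash x$ implies $e\Vdash\sigma x$ for all $e$, all $x\in A(\gamma)$ and all $\sigma$.

\begin{lem}\label{lem:code}
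Let $\Gamma\vdash t:\Un_\Delta$ and $\gamma\in\den\Gamma(w)$ with $w$ grounded. Then $e\Vdash\den t(\gamma)$ if and only if $\den{\El_\Delta(t)}$ is stable at every $\sigma\gamma$.
\end{lem}

\begin{proof}
By (\ref{eq:el}) it suffices to show that the morphisms $\sigma i$ are exactly the morphisms out of $w|_\Delta$ with grounded target. Their targets are grounded because $w$ is. Conversely, a morphism from $w|_\Delta$ to a grounded object extends to $w$ by sending all other names to a name with time $0$.
\end{proof}

Let $\rho$ map the term and clock variables of $\Gamma$ to closed programs, and let $\gamma\in\den\Gamma(w)$. We define $\rho\Vdash\gamma$, for grounded $w$ only, by recursion on $\Gamma$. It holds for the empty context. A clock variable adds no condition. An entry $x:A$ with value $a$ adds the condition $\rho x\Vdash a$. A member of $\den{\Gamma,\alpha:\kappa}(w)$ is realised by $\rho$ if it has some representative $[\sigma,\gamma_0]$ with $\rho\Vdash\gamma_0$. In particular, $\rho\Vdash\gamma$ implies $\rho\Vdash\gamma^-$ whenever $\gamma^-$ is defined.

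\begin{lem}\label{lem:fundamental}
Let $\Gamma$ be a context of \clotte\ and suppose $\rho\Vdash\gamma$.
\begin{enumerate}
\item $\rho$ realises every $\sigma\gamma$, and the projection of $\gamma$ to every prefix of $\Gamma$.
\item If $\Gamma\vdash A\type$, then $\den A$ is stable at $\gamma$.
\item If $\Gamma\vdash t:A$, then $\er t\rho\Vdash\den t(\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use simultaneous induction on derivations. Nothing needs to be proved about equations.

For (1), the case of an entry $x:A$ follows from (2). For a tick, use $\tau[\sigma,\gamma_0]=[\tau\sigma,\gamma_0]$ and $\sym p[\sigma,\gamma_0]=\sigma\gamma_0$, together with (1) for the shorter context.

For (2), the cases of $\N$ and identity types are trivial. For $\Pi$ and $\forall$, each value of $\tau f$ is a value of $f$ at the same $a$. For $\Un_\Delta$, each component of $\sigma X$ is a component of $X$ whose index has the same target. For $\Sigma(x{:}A).B$, suppose $e\Vdash(a,b)$. Then $\rho[x\mapsto\fst\,e]\Vdash(\gamma,a)$, so we can use stability of $\den A$ at $\gamma$ and of $\den B$ at $(\gamma,a)$. For $\lat\alpha\kappa A$, an action either returns $*$ or is an action of $\den A$ at $\gamma^-$. The case of $\El_\Delta(t)$ follows from (3) and Lemma~\ref{lem:code}.

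For (3), conversion is trivial because $\Vdash$ does not mention types. Variables are handled by (1). The rules for pairs, functions and clock quantification follow from the definition of $\Vdash$, using (1) for the abstractions. Zero and successor are immediate, and the eliminator for $\N$ is handled by induction on the number. The values of $\refl$ and the three axioms are $*$ or iterated functions into $\{*\}$, and every program realises these.

For a code former or an inclusion, Lemma~\ref{lem:code} and (1) reduce the claim to stability of its $\El$ at all realised points. By Theorem~\ref{thm:mmv}, this family is the corresponding type former applied to the $\El$ of the arguments, or for an inclusion just the $\El$ of the argument. These are stable by induction and Lemma~\ref{lem:code}, so the argument for (2) applies.

Tick abstraction follows from $\rho\Vdash\gamma^-$. For tick application, (1) reduces the claim to a point $[\sigma,\gamma_0]$ with $\rho\Vdash\gamma_0$. By induction $\er t\rho\Vdash\den t(\gamma_0)$, and $\den A$ is stable at $\gamma_0^-$. Hence $\er t\rho\Vdash\sigma(\den t(\gamma_0))$.

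For $(\kappa.t)[\dia,\kappa']$, put $\rho^+=\rho[\kappa\mapsto\rho\kappa']$, so that the erasure of this term under $\rho$ is $\er t\rho^+$. In the notation of (\ref{eq:dia:sem}) we have $\rho^+\Vdash(\iota\gamma,\nu)$. So $\er t\rho^+\Vdash\den t(\iota\gamma,\nu)$, and stability of $\den A$ at $(\iota\gamma,\nu)^-$ lets us apply $\tau$.

For $\dfix^\kappa t$, put $e=\er t\rho$ and use a further induction on the time of $\gamma\kappa$. At time $0$ the value is $*$. Otherwise $\sym Y e\Vdash\den{\dfix^\kappa t}(\sym{tick}\,\gamma)$ and $e\Vdash\den t(\sym{tick}\,\gamma)$. So $\sym Ye=e\,(\sym Ye)$ realises $\den{\fix^\kappa t}(\sym{tick}\,\gamma)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adequacy}]
Let $\gamma\in\den\Gamma(w)$ and $n=\den t(\gamma)$. Let $\iota:w\to(w,\nu{:}0)$ be the inclusion. Then $\rho\Vdash\iota\gamma$ and $\den t(\iota\gamma)=n$, so $\er t\rho=\underline n$ by Lemma~\ref{lem:fundamental}. Since numerals are distinct, $n$ does not depend on $\gamma$.
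\end{proof}

\section{A realisability model}\label{sec:real}

We now construct the semantic types for a model of the original syntax. Let $D(w)$ be the set of closed programs that can be written using only clock names from $w$. Morphisms act by renaming, which makes $D$ an object of $\GR$. Note that $D(w^{\mu-})=D(w)$. A \emph{PER} is a symmetric and transitive relation.

\subsection{Semantic types}

For a level $i\in\{0,1\}$, a time object $w$ and a set $S$ of names from $w$, we define a relation $X\approx^i_{w,S}Y$ on $D(w)$. It is read as saying that $X$ and $Y$ are equal types with \emph{support} $S$. At the same time we define, for each such $X$, a relation $\per X_w$ on $D(w)$, the equality on its elements.

\begin{defi}\label{def:types}
The relations are generated by the following clauses, first for $i=0$ and then for $i=1$. We omit the level when it is unchanged, and $\sigma$ ranges over all morphisms $w\to v$.
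\begin{enumerate}
\item $\sym{Nat}\approx_{w,S}\sym{Nat}$, and $\per{\sym{Nat}}_w=\{(\underline n,\underline n)\mid n\in\N\}$.

\item Suppose that for all $\sigma$ we have $\sigma A\approx_{v,\sigma S}\sigma A'$, and $(\sigma B)\,a\approx_{v,\sigma S}(\sigma B')\,a'$ for all $(a,a')\in\per{\sigma A}_v$. Then $\sym{Pi}\,A\,B\approx_{w,S}\sym{Pi}\,A'B'$ and $\sym{Sg}\,A\,B\approx_{w,S}\sym{Sg}\,A'B'$.

The relation $\per{\sym{Pi}\,A\,B}_w$ consists of the pairs $(f,g)$ such that $((\sigma f)\,a,(\sigma g)\,a')\in\per{(\sigma B)\,a}_v$ for all $\sigma$ and all $(a,a')\in\per{\sigma A}_v$.

The relation $\per{\sym{Sg}\,A\,B}_w$ consists of the pairs $(p,q)$ such that $(\fst\,p,\fst\,q)\in\per A_w$ and $(\snd\,p,\snd\,q)\in\per{B\,(\fst\,p)}_w$.

\item If $A\approx_{w,S}A'$ and $(a,a'),(b,b')\in\per A_w$, then $\sym{Id}\,A\,a\,b\approx_{w,S}\sym{Id}\,A'a'b'$. The relation $\per{\sym{Id}\,A\,a\,b}_w$ is total if $(a,b)\in\per A_w$, and empty otherwise.

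\item If $(\sigma B)\,\mu\approx_{v,\sigma S\cup\{\mu\}}(\sigma B')\,\mu$ for all $\sigma$ and all $\mu\in v$, then $\sym{All}\,B\approx_{w,S}\sym{All}\,B'$. The relation $\per{\sym{All}\,B}_w$ consists of the pairs $(f,g)$ such that $((\sigma f)\,\mu,(\sigma g)\,\mu)\in\per{(\sigma B)\,\mu}_v$ for all $\sigma$ and all $\mu\in v$.

\item Let $\mu\in S$. If $w(\mu)=0$, or if $w(\mu)>0$ and $A\approx_{w^{\mu-},S}A'$, then $\sym{Lat}\,\mu\,A\approx_{w,S}\sym{Lat}\,\mu\,A'$. The relation $\per{\sym{Lat}\,\mu\,A}_w$ is total in the first case, and is $\per A_{w^{\mu-}}$ in the second.

\item If the lists of names $\vec\mu$ and $\vec\nu$ have the same set of members $S'\subseteq S$, then $\sym U\,\vec\mu\approx^1_{w,S}\sym U\,\vec\nu$. The relation $\per{\sym U\,\vec\mu}_w$ is $\approx^0_{w,S'}$.
\end{enumerate}
\end{defi}

As in~\cite{All87}, this is formally an inductive definition of a set of tuples $(w,S,X,Y,R)$ at each level. Every premise carries its own relation, and $R$ is computed from these as described. The program $X$ determines its head constant and its arguments, and so determines which clause applies. An induction on one of two given derivations therefore shows that $R$ depends only on $w$ and $X$. This justifies the notation $\per X_w$. Another immediate induction gives
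\begin{equation}\label{eq:mono}
{\approx^i_{w,S}}\subseteq{\approx^j_{w,S'}}\qquad\text{for }i\le j\text{ and }S\subseteq S'.
\end{equation}

\begin{lem}\label{lem:per}
Each $\approx^i_{w,S}$ is a PER. If $X\approx^i_{w,S}Y$, then $\per X_w=\per Y_w$, and this relation is a PER.
\end{lem}

\begin{proof}
By induction on the level and on the derivation of $X\approx Y$ we show three things: $\per X$ is a PER; $Y\approx X$ and $\per Y=\per X$; and $Y\approx Z$ implies $X\approx Z$.

Consider clause (2), and fix $\sigma$. By induction, $\per{\sigma A}=\per{\sigma A'}$ is a PER. If it contains $(a,a')$, it contains all four pairs formed from $a$ and $a'$. The induction hypothesis for the corresponding premises shows that
\[
\per{(\sigma B)\,a}=\per{(\sigma B)\,a'}=\per{(\sigma B')\,a}=\per{(\sigma B')\,a'}
\]
and that this is a PER. It follows that $\per X$ is a PER. Reversing the premise at $(a',a)$ gives $(\sigma B')\,a\approx(\sigma B)\,a'$. So $Y\approx X$, and the displayed equalities give $\per Y=\per X$. If $Y\approx Z$, this was derived by the same clause. Composing the premise of $X\approx Y$ at $(a,a)$ with that of $Y\approx Z$ at $(a,a')$ gives $X\approx Z$.

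In clause (3), the relation $\per A=\per{A'}$ is a PER, so it contains $(a,b)$ exactly when it contains $(a',b')$, and the three claims follow. Clause (1) is trivial, and clauses (4) and (5) follow directly from the induction hypothesis. Clause (6) uses the lemma at level $0$.
\end{proof}

\subsection{Supports}

The next lemma says that a type and its elements are sensitive only to the names in its support. Taking $\sigma=\tau$ shows that all our relations are closed under the action of morphisms. The general case will give clock irrelevance.

\begin{lem}\label{lem:two}
Let $X\approx^i_{w,S}Y$, and let $\sigma,\tau:w\to v$ agree on $S$. Then
\begin{enumerate}
\item[(a)] $\sigma X\approx^i_{v,\sigma S}\tau Y$;
\item[(b)] $\per{\sigma X}_v=\per{\tau X}_v$;
\item[(c)] if $(x,y)\in\per X_w$, then $(\sigma x,\tau y)\in\per{\sigma X}_v$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the level and on the derivation, for all $\sigma$ and $\tau$ at once. In each case (b) follows from Lemma~\ref{lem:per} and from (a) for the pairs $(\sigma,\tau)$ and $(\tau,\tau)$.

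Clause (1) is trivial. In clause (6), part (a) holds because $\sigma$ and $\tau$ agree on $S'$, and (c) is part (a) at level $0$. In clause (3), part (a) follows from (a) and (c) for $A$. For (c), if $\per X_w$ is nonempty then $(a,b)\in\per A_w$. So $(\sigma a,\sigma b)\in\per{\sigma A}_v$ by induction, and $\per{\sigma X}_v$ is total. In clause (5) we have $\sigma\mu=\tau\mu$. If this name has time $0$ in $v$, both claims are immediate. Otherwise apply the induction hypothesis to $\sigma,\tau:w^{\mu-}\to v^{\sigma\mu-}$, using (T1).

For clauses (2) and (4) we factor $\sigma$ and $\tau$ through a common morphism. Let $v^+$ be $v$ together with a fresh copy of each name of $w$ outside $S$, with the time that name has in $w$. Let $\iota:v\to v^+$ be the inclusion. Let $\pi:w\to v^+$ agree with $\sigma$ on $S$ and send every other name to its copy. Let $\sigma',\tau':v^+\to v$ fix $v$ and send the copy of $\nu$ to $\sigma\nu$ and $\tau\nu$, respectively. Then
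\[
\sigma'\pi=\sigma\qquad\tau'\pi=\tau\qquad\sigma'\iota=\tau'\iota=\id.
\]
Moreover, $\pi$ and $\iota\sigma$ agree on $S$, while $\sigma'$ and $\tau'$ agree on $v$, which contains $\pi S$.

In clause (2), the induction hypothesis gives $\sigma A\approx_{v,\sigma S}\tau A'$. Let $(a,a')\in\per{\sigma A}_v$. By (c) for the premise $\sigma A\approx\sigma A'$ and (b) for the premise $A\approx A'$,
\[
(\iota a,\iota a')\in\per{\iota\sigma A}_{v^+}=\per{\pi A}_{v^+}.
\]
Hence $(\pi B)(\iota a)\approx_{v^+,\pi S}(\pi B')(\iota a')$ is one of the premises. The induction hypothesis for this premise, with $\sigma'$ and $\tau'$, gives
\begin{equation}\label{eq:cod}
(\sigma B)\,a\approx_{v,\sigma S}(\tau B')\,a'.
\end{equation}
If $(f,g)\in\per{\sym{Pi}\,A\,B}_w$, then $((\pi f)(\iota a),(\pi g)(\iota a'))\in\per{(\pi B)(\iota a)}_{v^+}$. The same induction hypothesis gives
\begin{equation}\label{eq:fun}
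((\sigma f)\,a,(\tau g)\,a')\in\per{(\sigma B)\,a}_v.
\end{equation}
All this applies equally to $\upsilon\sigma$ and $\upsilon\tau$, for any $\upsilon:v\to v'$. Thus (\ref{eq:cod}) proves (a) for $\sym{Pi}$ and $\sym{Sg}$, and (\ref{eq:fun}) proves (c) for $\sym{Pi}$. For $(p,q)\in\per{\sym{Sg}\,A\,B}_w$, part (c) follows from (c) for the premises $A\approx A'$ and $B\,(\fst\,p)\approx B'(\fst\,q)$.

In clause (4), let $\mu\in v$. Then $(\pi B)\,\mu\approx_{v^+,\pi S\cup\{\mu\}}(\pi B')\,\mu$ is a premise, and $\sigma'$ and $\tau'$ agree on its support. The induction hypothesis gives $(\sigma B)\,\mu\approx_{v,\sigma S\cup\{\mu\}}(\tau B')\,\mu$. For $(f,g)\in\per{\sym{All}\,B}_w$ it also gives $((\sigma f)\,\mu,(\tau g)\,\mu)\in\per{(\sigma B)\,\mu}_v$. Applying this to all $\upsilon\sigma$ and $\upsilon\tau$ proves (a) and (c).
\end{proof}

\section{Interpretation of syntax}\label{sec:interp}

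Erasure is defined on raw syntax and commutes with substitution. So we need neither a partial interpretation function nor a semantic substitution lemma. We define directly what it means for a judgement to be valid.

\subsection{Contexts and judgements}

An \emph{environment} $\rho$ for $\Gamma$ at $w$ maps the term variables of $\Gamma$ into $D(w)$, and its clock variables to names in $w$. Let $S(\rho)$ be the set of values of the clock variables. Erasures contain no clock names, so $\sigma(\er t\rho)=\er t(\sigma\rho)$. Also $\sigma S(\rho)=S(\sigma\rho)$.

\begin{defi}\label{def:valid}
We define valid contexts $\Gamma$, and a relation $\rho\sim\rho'$ between their environments at each $w$, by recursion on $\Gamma$.
\begin{itemize}
\item The empty context is valid, and its one environment is related to itself.
\item $\Gamma,\kappa:\clock$ is valid if $\Gamma$ is. Environments are related if they are related for $\Gamma$ and agree on $\kappa$.
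\item $\Gamma,x:A$ is valid if $\Gamma\vdash A\type$ is. Environments are related if they are related for $\Gamma$ and $(\rho x,\rho'x)\in\per{\er A\rho}_w$.
\item $\Gamma,\alpha:\kappa$ is valid if $\Gamma$ is valid and declares $\kappa$. The related pairs at $w$ are the pairs $(\sigma\rho_0,\sigma\rho_0')$, where $\sigma:w_0\to w$, $\rho_0\sim\rho_0'$ for $\Gamma$ at $w_0$, and $w_0(\rho_0\kappa)>w(\sigma\rho_0\kappa)$.
\end{itemize}
The judgement $\Gamma\vdash A\equiv B$ is \emph{valid} if $\Gamma$ is valid and
\[
\er A\rho\approx^1_{w,S(\rho)}\er B\rho'\qquad\text{whenever }\rho\sim\rho'\text{ at }w.
\]
The judgement $\Gamma\vdash t\equiv u:A$ is valid if $\Gamma\vdash A\equiv A$ is valid and
\[
(\er t\rho,\er u\rho')\in\per{\er A\rho}_w\qquad\text{whenever }\rho\sim\rho'\text{ at }w.
\]
The judgements $\Gamma\vdash A\type$ and $\Gamma\vdash t:A$ are valid if $\Gamma\vdash A\equiv A$ and $\Gamma\vdash t\equiv t:A$ are, respectively.
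\end{defi}

The clause for ticks is a relational version of the left adjoint used in~\cite{MMV20}. We do not claim that $\sim$ is transitive. The following properties are all we need.

\begin{lem}\label{lem:env}
Let $\Gamma$ be valid and $\rho\sim\rho'$ at $w$. Then $\rho$ and $\rho'$ agree on clock variables, $\rho'\sim\rho$, $\rho\sim\rho$, and $\tau\rho\sim\tau\rho'$ for all $\tau:w\to v$. The restrictions of $\rho$ and $\rho'$ to any prefix of $\Gamma$ are related. If $\mu=\rho\kappa$ has positive time, then $\rho\sim\rho'$ for $\Gamma,\alpha:\kappa$ at $w^{\mu-}$.
\end{lem}

\begin{proof}
The last statement follows by taking $\sigma=\sym{tick}$. The others are proved by induction on $\Gamma$, where clock variables are trivial. For an entry $x:A$, validity of $A$ and Lemma~\ref{lem:per} show that $\per{\er A\rho}_w=\per{\er A\rho'}_w$ is a PER, and Lemma~\ref{lem:two} gives closure under $\tau$. For a tick, the first three properties are inherited from $\rho_0\sim\rho_0'$. Closure under $\tau$ holds because $w_0(\rho_0\kappa)>w(\sigma\rho_0\kappa)\ge v(\tau\sigma\rho_0\kappa)$. The statement on prefixes follows from closure under $\sigma$ for the shorter context.
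\end{proof}

Valid judgements have denotations in $\GR$. A valid context denotes the presheaf of environments $\rho$ with $\rho\sim\rho$, modulo the equivalence relation generated by $\sim$. A valid type $A$ denotes the family whose value at the class of $\rho$ is the set of equivalence classes of the PER $\per{\er A\rho}_w$. A valid term $t$ denotes the element whose value there is the class of $\er t\rho$. These are well defined by Lemmas~\ref{lem:per}, \ref{lem:two} and~\ref{lem:env}, and the two sides of a valid equation have the same denotation. No derivation enters into these definitions. We call this the \emph{realisability model}.

\subsection{Soundness}

We can now state the main result.

\begin{thm}\label{thm:soundness}
Every derivable judgement of \clottp, and so every derivable judgement of \clott, is valid. Thus the realisability model interprets the unannotated syntax with the original rule (\ref{eq:dia}), independently of derivations. It is sound for judgemental equality, including reflection and the equations for universes, and it models the axioms $\sym{cirr}$, $\sym{tirr}$ and $\sym{pfix}$.
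\end{thm}

\begin{proof}
We use induction on derivations. A formation or typing rule is valid if its congruence rule is, so we treat the two together. Throughout, $\rho\sim\rho'$ are environments at $w$ for the context of the conclusion. By our convention on premises, the contexts and the types at which terms are compared are already known to be valid.

\emph{Structural rules.} The variable rule follows by restricting to a prefix. For symmetry, use $\rho'\sim\rho$, and for transitivity, use the premises at $(\rho,\rho)$ and $(\rho,\rho')$. In both cases conclude by Lemma~\ref{lem:per}. For conversion, the type equation at $(\rho,\rho)$ gives $\per{\er A\rho}_w=\per{\er B\rho}_w$. The rules (\ref{eq:erasure}) are valid because validity refers to terms and types only through their erasures.

\emph{Functions, pairs and clock quantification.} Let $\sigma:w\to v$. If $(a,a')\in\per{\er A(\sigma\rho)}_v$, then
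\[
(\sigma\rho)[x\mapsto a]\sim(\sigma\rho')[x\mapsto a']
\]
for $\Gamma,x:A$, and the clock values form the set $\sigma S(\rho)$. Likewise, for $\mu\in v$ we have $(\sigma\rho)[\kappa\mapsto\mu]\sim(\sigma\rho')[\kappa\mapsto\mu]$, with clock values $\sigma S(\rho)\cup\{\mu\}$. So the induction hypotheses for the formation and abstraction rules are exactly the conditions of clauses (2) and (4) of Definition~\ref{def:types}. The application rules follow by taking $\sigma=\id$, since erasure commutes with substitution. The rules for pairs, including $\eta$, hold because $\per{\sym{Sg}\,A\,B}$ is defined in terms of the projections.

\emph{Numbers and identity types.} The formation and introduction rules for $\N$ are immediate, and elimination is by induction on the numeral. Formation of identity types is clause (3). If $\sym{Id}\,X\,a\,a$ is a semantic type, then $(a,a)\in\per X$, so its relation is total. This validates $\refl$. It also validates $\sym{tirr}$ and $\sym{pfix}$, whose types erase to types of this form under one or two occurrences of $\sym{Lat}$, because $\sym Yf=f\,(\sym Yf)$. If $p:t=_Au$ is valid, the relation of the identity type is nonempty. It is therefore total, which gives uniqueness of identity proofs, and $(\er t\rho,\er u\rho)\in\per{\er A\rho}_w$. This PER also contains $(\er u\rho,\er u\rho')$, which gives reflection.

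\emph{Formation of $\later$ and tick abstraction.} The name $\mu=\rho\kappa$ lies in $S(\rho)$. If $w(\mu)=0$, clause (5) applies at once. Otherwise $\rho\sim\rho'$ for $\Gamma,\alpha:\kappa$ at $w^{\mu-}$, and the induction hypothesis there is what clause (5) requires.

\emph{Tick application.} Let $\Gamma\vdash t\equiv u:\lat\alpha\kappa A$ be valid. The restrictions of $\rho$ and $\rho'$ to $\Gamma,\beta:\kappa$ are of the form $\sigma\rho_0$ and $\sigma\rho_0'$, where $\rho_0\sim\rho_0'$ at $w_0$ and $w_0(\mu)>w(\sigma\mu)$ for $\mu=\rho_0\kappa$. In particular $w_0(\mu)>0$, so
\[
(\er t\rho_0,\er u\rho_0')\in\per{\er A\rho_0}_{w_0^{\mu-}}.
\]
By (T2), $\sigma$ is a morphism $w_0^{\mu-}\to w$. Lemma~\ref{lem:two} now gives $(\er t\rho,\er u\rho')\in\per{\er A\rho}_w$.

\emph{The tick constant.} Suppose the premise $t\equiv s$ of (\ref{eq:cong}) is valid. Let $\mu=\rho\kappa'$ and $n=w(\mu)$, and let $\nu$ be fresh. By Lemma~\ref{lem:env}, the environments $\rho_1=\rho[\kappa\mapsto\nu]$ and $\rho_1'=\rho'[\kappa\mapsto\nu]$ are related for $\Gamma,\kappa:\clock$ at $(w,\nu{:}n+1)$. Hence
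\[
(\er t\rho_1,\er s\rho_1')\in\per{\sym{Lat}\,\nu\,(\er A\rho_1)}_{(w,\nu:n+1)}=\per{\er A\rho_1}_{(w,\nu:n)}.
\]
Let $\tau:(w,\nu{:}n)\to w$ fix $w$ and send $\nu$ to $\mu$. Then $\tau\rho_1=\rho[\kappa\mapsto\rho\kappa']$, and so
\[
\tau(\er t\rho_1)=\er{(t[\kappa'/\kappa])[\dia]}\rho\qquad\qquad\tau(\er A\rho_1)=\er{A[\kappa'/\kappa][\dia/\alpha]}\rho.
\]
The same holds for $s$ and $\rho'$. So Lemma~\ref{lem:two} gives the conclusion of (\ref{eq:cong}).

\emph{Fixed points.} Let $t\equiv u:\later^\kappa A\to A$ be valid. Put $f=\er t\rho$, $g=\er u\rho'$, $X=\er A\rho$ and $\mu=\rho\kappa$. For $k\le w(\mu)$, let $w_k$ be $w$ with the time of $\mu$ set to $k$. We show $(\sym Yf,\sym Yg)\in\per{\sym{Lat}\,\mu\,X}_{w_k}$ by induction on $k$. For $k=0$ the relation is total. If the claim holds for some $k<w(\mu)$, then clause (2), at the morphism $w\to w_k$ fixing all names, gives
\[
(\sym Yf,\sym Yg)=(f\,(\sym Yf),g\,(\sym Yg))\in\per X_{w_k}=\per{\sym{Lat}\,\mu\,X}_{w_{k+1}}.
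\]

\emph{Universes.} Let $\rho\Delta\subseteq S(\rho)$ be the set of values of the clocks in $\Delta$. Formation of $\Un_\Delta$ and the equation $\Un_\Delta\equiv\Un_{\Delta'}$ follow from clause (6). Validity of $t\equiv u:\Un_\Delta$ means that $\er t\rho\approx^0_{w,\rho\Delta}\er u\rho'$. So the rules for $\El$ and $\sym{in}$ follow from (\ref{eq:mono}). The rules for codes are verified exactly as the formation rules above, at level $0$ and with $\rho\Delta$ in place of $S(\rho)$. For $\overline\forall$, the index $\Delta,\kappa$ of the premise gives the support required by clause (4). For $\overline\later$, the side condition $\kappa\in\Delta$ gives $\rho\kappa\in\rho\Delta$, as required by clause (5).

\emph{Clock irrelevance.} Let $t:\forall\kappa.A$ be valid with $\kappa$ not free in $A$. Put $f=\er t\rho$ and $X=\er A\rho$. Since related environments are closed under morphisms, it suffices to show that $(f\mu,f\mu')\in\per X_w$ for all $\mu,\mu'\in w$. The relation of the type of $\sym{cirr}\,t$ is then total. Let $w^+=(w,\nu{:}n)$, where $n$ is at least $w(\mu)$ and $w(\mu')$. Clause (4), at the identity and at the inclusion $w\to w^+$ respectively, gives
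\[
X\approx^1_{w,S}X\qquad\text{and}\qquad(f\nu,f\nu)\in\per X_{w^+}
\]
where $S=S(\rho)\cup\{\mu\}$. By Lemma~\ref{lem:two}(a), also $X\approx^1_{w^+,S}X$. The two morphisms $w^+\to w$ that fix $w$ and send $\nu$ to $\mu$ and to $\mu'$ agree on $S$. So Lemma~\ref{lem:two}(c) gives $(f\mu,f\mu')\in\per X_w$.
\end{proof}

\begin{cor}
Let $\Gamma$ declare only clocks. There is no term $\Gamma\vdash t:\bot$ in \clottp. If $\Gamma\vdash t:\N$ in \clottp\ and $\rho$ maps the clocks to names, then $\er t\rho$ is a numeral $\underline n$. Every elaboration of $t$ at type $\N$ then denotes $n$ in the presheaf model.
\end{cor}

\begin{proof}
Every environment for $\Gamma$ is related to itself, and $\per{\sym{Id}\,\sym{Nat}\,\underline0\,\underline1}$ is empty. So the first two statements follow from Theorem~\ref{thm:soundness}. The last is Theorem~\ref{thm:adequacy}.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

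In extensional Clocked Type Theory, the two rules for the tick constant define different theories. Both are consistent, and their models agree on closed programs of type $\N$. The elaborated rule has the presheaf model, with its full function spaces and pointwise quotients. The original rule proves statements that fail in that model, and it is incompatible with effective quotients. In exchange, it has a model in which terms with the same erasure are always equal. Extensions of the theory by quotients, such as those motivating~\cite{Mog25}, should therefore be formulated with the elaborated rule.

We have not determined whether the intensional calculus of~\cite{BGM17}, with its single unindexed universe, can be interpreted in $\GR$ with full function spaces. Neither counterexample applies to it. To extend Theorem~\ref{thm:simple} to that calculus one would have to justify the conversions in the typing of $t_1\otimes t_2$. These may themselves identify different elaborations of larger terms, so an induction based on normalisation seems to be needed. It would also be interesting to know whether the original rule is consistent in the cubical theory of~\cite{KMV22}, which has quotients but no equality reflection.

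\end{document}
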